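\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathsf m}

\begin{document}
\title[Jacobi and Cauchy ensembles at rational $\beta$]{Differential equations and moment recurrences for the Jacobi and Cauchy ensembles at rational $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The densities of the Jacobi and Cauchy ensembles are known to satisfy linear differential equations of order three for $\beta=2$, and of order five for $\beta=1$ and $4$, whatever the number $N$ of eigenvalues. We show that for every rational $\beta$, with $\beta/2=p/q$ in lowest terms, there is such an equation of order $pq+p+q$. It is built from a Virasoro singular vector, and the construction covers the Gaussian and Laguerre weights too. In the symmetric cases it gives a moment recurrence with $pq+p+q$ terms. By examining the poles of the moments we show that, for generic Jacobi or Cauchy parameters, the order cannot be lowered. For irrational $\beta$ we show that no equation of bounded order and degree exists. This holds for all Jacobi parameters, and for all Cauchy parameters outside an explicit countable set.
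\end{abstract}
\maketitle

\section{Introduction}
In 1986 Harer and Zagier \cite{HZ} found that the spectral moments of the $N\times N$ Gaussian unitary ensemble obey
\begin{equation}\label{HZ}
(k+2)m_{2k+2}=2N(2k+1)m_{2k}+k(4k^2-1)m_{2k-2}.
\end{equation}
An equivalent statement is that the eigenvalue density satisfies \cite{LM,HT}
\begin{equation}\label{GUE}
\rho'''+(4N-x^2)\rho'+x\rho=0 .
\end{equation}
Although $\rho$ is an $(N-1)$-fold integral, $N$ enters (\ref{HZ}) and (\ref{GUE}) only through the coefficients. This is what makes such equations useful for large $N$.

The general setting is the $\beta$-ensemble, with probability density function (PDF) proportional to
\begin{equation}\label{PDF}
\prod_{j=1}^Nw(x_j)\prod_{1\le j<k\le N}|x_k-x_j|^{2\kappa},\qquad \kappa=\beta/2>0 .
\end{equation}
We write $\rho$ for its one-point density, normalised to $N$, and $W(x)=\langle\sum_j(x-x_j)^{-1}\rangle$ for the resolvent. Our main concern is with the Jacobi and Cauchy weights
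\begin{align*}
w(x)&=(1-x)^a(1+x)^b\quad\text{on }(-1,1), && a,b>-1,\\
w(x)&=(1-ix)^\eta(1+ix)^{\bar\eta}\quad\text{on }\mathbb R, && \eta=-\kappa(N-1)-1-\alpha,\quad{\rm Re}\,\alpha>-1/2 .
\end{align*}
They are called symmetric when $a=b$, respectively when $\alpha$ is real. Each satisfies $w'/w=\tau/\sigma$ with $\deg\tau\le1$, where $\sigma=1-x^2$ and $\sigma=1+x^2$ respectively. So do the Gaussian weight ($\sigma=1$), the Laguerre weight ($\sigma=x$) and the Jacobi weight moved to $(0,1)$ ($\sigma=x(1-x)$). All of these will be called classical.

For the Gaussian weight with $\beta=1,4$, analogues of (\ref{HZ}) and (\ref{GUE}) are given in \cite{Le,WF}. Rahman and Forrester \cite{RF} showed that the Gaussian, Laguerre and Jacobi densities satisfy equations of order $\beta+1$ for every even $\beta$, and that a duality carries these over to $4/\beta$. The Cauchy ensemble was treated for $\beta=2$ by Assiotis et al.~\cite{ABGS}. Forrester and Rahman \cite{FR} then related the Cauchy and Jacobi ensembles by analytic continuation. They obtained equations of order three ($\beta=2$) and five ($\beta=1,4$), together with three- and five-term moment recurrences in the symmetric cases. As far as we know, the even integers and their duals have remained the only values of $\beta$ covered; see \cite[\S1.3]{FRS} for a recent account. For other $\beta$ there is a Fuchsian system \cite{FRa}, but its size grows with $N$.

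To ask which $\beta$ are possible we need a definition. Fix $\beta$ and the parameters $a,b$ or $\alpha$. We say that $\rho$ satisfies a \emph{uniform equation of order $n$} if there is a $d$ with the following property. For infinitely many $N$, some nonzero differential operator of order at most $n$, with polynomial coefficients of degree at most $d$, annihilates $\rho$ (as a distribution) in the interior of its support. The degree bound is needed: for even $\beta$ the ratio $\rho/w$ is a polynomial, so each $\rho$ separately satisfies a first order equation.

\begin{theorem}\label{main}
{\rm(i)} Let $\kappa=p/q$ in lowest terms and put $R=pq+p+q$. For every classical weight and every $N$, the density is annihilated by an operator
\begin{equation}\label{form}
\D=\frac{d^R}{dx^R}+\sum_{j=1}^R\frac{c_j(x)}{\sigma(x)^j}\frac{d^{R-j}}{dx^{R-j}} .
\end{equation}
Here $c_j$ is a polynomial in $x$ of degree at most $j$, depending polynomially on $N$ and the parameters of the weight. Moreover $\sigma^{R+1}\D W$ is a polynomial of degree at most $R+1$.

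{\rm(ii)} For the same $\kappa$, the Jacobi density satisfies no uniform equation of order less than $R$ if $a=b$ is transcendental, or if $a,b$ are algebraically independent. The same holds for the Cauchy density if $\alpha$ is real and transcendental, or if $\alpha,\bar\alpha$ are algebraically independent.

{\rm(iii)} Let $\kappa$ be irrational. The Jacobi density satisfies no uniform equation of any order, whatever $a$ and $b$. The same holds for the Cauchy density, provided that
\[
\alpha\notin\{m-\kappa n,\ \kappa(n+1)-(m+1)\,:\,m,n\in\mathbb Z_{\ge0}\}.
\]
\end{theorem}

Thus a Jacobi density satisfies a uniform equation if and only if $\beta$ is rational. The value $\alpha=\kappa$ is allowed in (iii), so the same dichotomy holds for the two-point function of the circular $\beta$-ensemble. The formula for $R$ returns the known orders when $p=1$ or $q=1$. The first new cases are $\beta=3$ and $\beta=4/3$, where $R=11$.

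Some restriction on $\alpha$ is unavoidable, since $\alpha=0$ gives $\rho=N/(\pi(1+x^2))$ for every $\beta$. We do not classify the other parameter values left out of (ii) and (iii), and we prove no lower bound for the Gaussian or Laguerre weights.

In Section \ref{S2} the loop equations are written so that each Virasoro generator acts as a first order differential operator. That $\beta$-ensembles carry a Virasoro action is well known \cite{AMOS}, as is the principle of Belavin, Polyakov and Zamolodchikov \cite{BPZ} that singular vectors give differential equations. The observation used in Section \ref{S3} is that $\prod_j(x-x_j)^{p-\kappa q}$ has a singular vector at level $(p+1)(q+1)$ for every $\kappa$, and that its derivative in $\kappa$ at $p/q$ produces the resolvent. Differentiation of a singular vector in a parameter appears, in another context, in \cite{Za04}. Section \ref{S4} gives the moment recurrences and proves (ii) and (iii). There we take residues of the moments in a parameter, in the spirit of Zamolodchikov's recursion for conformal blocks \cite{Za84}. Existence and non-existence of recurrences like (\ref{HZ}) has been studied for Schur function expansions, which correspond to $\beta=2$, in \cite{CD}.

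\section{Relating the loop equations to differential operators}\label{S2}
Let $\mathcal F=\mathbb C[g_1,g_2,\dots]$, graded by $\deg g_n=n$, and write $\partial_n=\partial/\partial g_n$. Put
\[
\Delta(\nu)=\frac{\nu^2-(1-\kappa)^2}{4\kappa}.
\]
For a parameter $\epsilon$ and $k\ge1$, define
\begin{align}
L_{-k}&=\sum_{n\ge1}ng_{n+k}\partial_n+\kappa\sum_{n=1}^{k-1}g_ng_{k-n}+\big((1-\kappa)(k-1)-\epsilon\big)g_k,\label{Lminus}\\
L_k&=\sum_{n\ge1}(n+k)g_n\partial_{n+k}+\frac1{4\kappa}\sum_{n=1}^{k-1}n(k-n)\partial_n\partial_{k-n}-\frac{\epsilon+(1-\kappa)(k+1)}{2\kappa}\,k\partial_k,\label{Lplus}
\end{align}
and $L_0=\deg+\Delta(\epsilon+1-\kappa)$. This is the standard free field representation of the Virasoro algebra \cite{FF}, with creation operators $\sqrt{2\kappa}\,g_n$. The central charge is $13-6\kappa-6/\kappa$, and $1\in\mathcal F$ is a highest weight vector.

For a classical weight put $\sigma_2=\sigma''/2$ and
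\begin{equation}\label{U}
\phi=\frac{\tau}{2\kappa\sigma},\qquad K=N\big(\tau'+\sigma_2(1+\kappa(N-1))\big),\qquad U=\kappa\phi^2+(\kappa-1)\phi'+\frac K\sigma .
\end{equation}
Take $x$ non-real with $\sigma(x)\ne0$. We turn the $g_n$ into random functions of $x$ by the Taylor expansion
\[
G(y):=\sum_{j=1}^N\frac1{y-x_j}+\phi(y)=\sum_{n\ge1}g_n\,(x-y)^{n-1}.
\]
Each $P\in\mathcal F$ then has an average $\langle P\rangle$ with respect to (\ref{PDF}), which is a function of $x$. In particular $\langle g_1\rangle=W+\phi$.

\begin{proposition}\label{Ploop}
Let $\epsilon=0$ and let $P\in\mathcal F$ be homogeneous of degree $h$. Then $\langle L_{-k}P\rangle=\cL_{k,h}\langle P\rangle$ for $k\ge1$, where $\cL_{1,h}=-d/dx$ and
\begin{equation}\label{gen}
\sum_{k\ge2}(x-y)^{k-2}\cL_{k,h}=U(y)-\frac{\sigma_2h}{\sigma(y)}-\frac{\sigma(x)-\sigma(y)}{(x-y)\sigma(y)}\frac d{dx}.
\end{equation}
\end{proposition}

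\begin{proof}
The case $k=1$ follows from $dg_n/dx=-ng_{n+1}$. Next take $y$ near $x$ and set $V(t)=\sigma(t)/(y-t)$. Integration by parts gives
\begin{equation}\label{ibp}
\Big\langle\sum_jV(x_j)\frac{\partial P}{\partial x_j}+P\Big(\sum_j\Big(V'(x_j)+\frac{\tau(x_j)}{y-x_j}\Big)+2\kappa\sum_{j<l}\frac{V(x_j)-V(x_l)}{x_j-x_l}\Big)\Big\rangle=0 .
\end{equation}
The quantity being averaged is bounded, and there are no boundary terms. Indeed $\sigma w$ vanishes at finite endpoints, while in the Cauchy case $V(t)=O(t)$ and the PDF is $O(|x_j|^{-2-2{\rm Re}\,\alpha})$ as $|x_j|\to\infty$.

Write $G_0=G-\phi$. Since $V(t)=\sigma(y)/(y-t)-\sigma'(y)+\sigma_2(y-t)$, the factor multiplying $P$ in (\ref{ibp}) is
\[
\sigma\big(\kappa G_0^2+(\kappa-1)G_0'\big)+\tau G_0-K=\sigma\big(\kappa G^2+(\kappa-1)G'-U\big),
\]
evaluated at $y$. The coefficient of $(x-y)^{k-2}$ in $\kappa G^2+(\kappa-1)G'$ is the part of (\ref{Lminus}) that contains no derivatives.

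For the first term of (\ref{ibp}), expanding $\sigma(x_j)$ about $x$ gives
\[
\sum_jV(x_j)\frac{\partial g_n}{\partial x_j}=n\sum_{k\ge2}(x-y)^{k-2}\big(\sigma(x)g_{n+k}-\sigma'(x)g_{n+k-1}+\sigma_2g_{n+k-2}\big).
\]
Here we have used that $\phi$ contributes nothing to the last bracket. Its contribution is the coefficient of $(x-y)^{n+k-1}$ in the linear polynomial $\sigma(y)\phi(y)$, and $n+k-1\ge2$. Collecting terms, (\ref{ibp}) becomes
\[
\sigma(y)\sum_{k\ge2}(x-y)^{k-2}\langle L_{-k}P\rangle-\frac{\sigma(x)-\sigma(y)}{x-y}\langle L_{-1}P\rangle+\big(\sigma_2h-\sigma(y)U(y)\big)\langle P\rangle=0,
\]
which is (\ref{gen}).
\end{proof}

Let $\mathcal A_k$ be the space of operators $\sum_{j=0}^kc_j\sigma^{-j}(d/dx)^{k-j}$ in which $c_j$ is a polynomial of degree at most $j$. By the product rule, $\mathcal A_k\mathcal A_l\subset\mathcal A_{k+l}$. For $k\ge2$, (\ref{gen}) reads
\begin{equation}\label{Lexp}
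\cL_{k,h}=\frac{(-1)^k}{(k-2)!}\Big(U-\frac{\sigma_2h}\sigma\Big)^{(k-2)}+\frac{(-1)^k}{(k-1)!}\,\sigma\Big(\frac1\sigma\Big)^{(k-1)}\frac d{dx}.
\end{equation}
As $\sigma^2U$ is a polynomial of degree at most two, $\cL_{k,h}\in\mathcal A_k$.

\section{Differential equations}\label{S3}
\subsection{A relation in the Fock space}
By a \emph{monomial of level $n$} we mean a product $L_{-k_1}\cdots L_{-k_j}$ with $k_1\ge\dots\ge k_j\ge1$ and $k_1+\dots+k_j=n$. Fix coprime positive integers $p,q$, put $R=pq+p+q$, and let $\kappa$ vary for the moment. We need the following results of Feigin and Fuchs \cite{FF}; see also \cite[\S\S2--3]{Ke}.

\begin{proposition}[Feigin--Fuchs]\label{PFF}
Let $h=\Delta(p+1-\kappa(q+1))$. There is a combination $S(\kappa)=L_{-1}^{R+1}+\cdots$ of monomials of level $R+1$, whose coefficients are Laurent polynomials in $\kappa$, with the following properties.
\begin{enumerate}
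\item If $|h\rangle$ is a highest weight vector of weight $h$ and central charge $13-6\kappa-6/\kappa$, then $L_kS|h\rangle=0$ for all $k\ge1$.
\item In the representation $L_{-k}X^\theta=((k-1)\Delta(\nu)-\theta)X^{\theta-k}$ we have
\[
SX^\theta=(-1)^{R+1}X^{\theta-R-1}\prod_{i=0}^q\prod_{c=0}^p\Big(\theta+h-\frac{y_{ic}(y_{ic}+\nu)}\kappa\Big),\qquad y_{ic}=\kappa\Big(i-\frac q2\Big)-\Big(c-\frac p2\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{PAB}
Let $\kappa=p/q$ and $\epsilon=0$. Then $S=AL_{-1}$, where $A=L_{-1}^R+\cdots$ is a combination of monomials of level $R$. Moreover, there is a combination $B$ of monomials of level $R+1$ such that
\begin{equation}\label{AB}
A\,g_1=B\cdot1\quad\text{in }\mathcal F .
\end{equation}
\end{proposition}

\begin{proof}
First let $\kappa$ be arbitrary and take $\epsilon=p-\kappa q$, so that $1\in\mathcal F$ has the weight $h$ of Proposition \ref{PFF}. We claim that $S\cdot1=0$.

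Following \cite{AMOS}, consider $\mathcal H=\sum_{k\ge1}g_kL_k$, which annihilates $S\cdot1$. Write $g_n=-\pi_n/2$ and regard the $\pi_n$ as power sums. Then (\ref{Lplus}) gives $\mathcal H=-\Box-\frac{\epsilon+2-2\kappa}{2\kappa}\deg$, where
\[
\Box=\frac12\sum_{k,n}(k+n)\pi_k\pi_n\frac\partial{\partial\pi_{k+n}}+\frac1{2\kappa}\sum_{k,n}kn\,\pi_{k+n}\frac{\partial^2}{\partial\pi_k\partial\pi_n}+\frac{1-\kappa}{2\kappa}\sum_kk(k-1)\pi_k\frac\partial{\partial\pi_k}.
\]
For $\kappa>0$ the Jack functions with parameter $1/\kappa$ diagonalise $\Box$. The eigenvalue for the partition $\lambda$ is $\kappa^{-1}\sum_{(r,c)\in\lambda}(c-1-\kappa(r-1))$, where $(r,c)$ is the box in row $r$ and column $c$ \cite{St}. So the eigenvalues of $\mathcal H$ are
\[
-\frac1\kappa\sum_{(r,c)\in\lambda}\Big(c+\frac p2-\kappa\Big(r+\frac q2\Big)\Big).
\]
For $\kappa$ irrational and $\lambda\neq\emptyset$ these are nonzero, and hence $S\cdot1=0$. Since $S\cdot1$ is a Laurent polynomial in $\kappa$, the claim holds for all $\kappa\ne0$.

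Now write $S=A(\kappa)L_{-1}+E(\kappa)$, where $E$ collects the monomials without $L_{-1}$. As $L_{-1}\cdot1=-\epsilon g_1$, the claim says that
\begin{equation}\label{EA}
E(\kappa)\cdot1=\epsilon A(\kappa)g_1 .
\end{equation}
When all $k_i\ge2$, the terms of $L_{-k_1}\cdots L_{-k_j}\cdot1$ with the most factors $g_n$ sum to $\kappa^jQ_{k_1}\cdots Q_{k_j}$, where $Q_k=\sum_{n=1}^{k-1}g_ng_{k-n}$. The $Q_k$ are algebraically independent, since $Q_k$ is the first of them to involve $g_{k-1}$. So the vectors $L_{-k_1}\cdots L_{-k_j}\cdot1$ with all $k_i\ge2$ are linearly independent.

Setting $\kappa=p/q$ in (\ref{EA}) therefore shows that $E(p/q)=0$. Thus the coefficients of $E$ are divisible by $\epsilon=p-\kappa q$. Divide (\ref{EA}) by $\epsilon$ and let $\kappa\to p/q$ to obtain (\ref{AB}).
\end{proof}

\subsection{The equations for the density and resolvent}
From now on $\kappa=p/q$, except in \S\S\ref{S4.2} and \ref{S4.3}. Define $\D$ from $(-1)^RA$ by the substitution
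\begin{equation}\label{subst}
L_{-k_1}L_{-k_2}\cdots L_{-k_j}\ \longmapsto\ \cL_{k_1,\,1+k_2+\dots+k_j}\cdots\cL_{k_{j-1},\,1+k_j}\,\cL_{k_j,\,1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We have $\D\in\mathcal A_R$. Every monomial in $A$ other than $L_{-1}^R$ has fewer than $R$ factors, so $\D$ has the form (\ref{form}). The polynomial dependence on the parameters is clear from (\ref{U}) and (\ref{Lexp}).

Average (\ref{AB}) and apply Proposition \ref{Ploop} repeatedly. This gives
\[
\D(W+\phi)=(-1)^R\langle B\cdot1\rangle,
\]
and the right side is an element of $\mathcal A_{R+1}$ applied to the constant $1$. Both it and $\D\phi$ have the form $c(x)/\sigma^{R+1}$, with $c$ a polynomial of degree at most $R+1$. This proves the statement about $W$. The polynomial is the same in both half planes, and $W(x-i0)-W(x+i0)=2\pi i\rho(x)$ as distributions. Hence $\D\rho=0$ in the interior of the support.
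\end{proof}

\begin{remark}
1.~The element $A$ depends only on $\beta$. It gives the singular vector of level $R$ in the Verma module of weight $1$, which is unique \cite{FF,Ke}. So it can be computed by solving the linear equations $L_1A|1\rangle=L_2A|1\rangle=0$. For $\beta=2$ one finds $A=L_{-1}^3-4L_{-2}L_{-1}+2L_{-3}$, and
\[
\D=\frac{d^3}{dx^3}-4\cL_{2,2}\frac d{dx}-2\cL_{3,1}.
\]
With (\ref{Lexp}) this reproduces (\ref{GUE}), and also the third order operator of \cite[Prop.~3.1]{FR}.

2.~In the symmetric Cauchy case put $x=Ny$. As $N\to\infty$,
\[
N^{-2}\sigma(Ny)\to y^2,\qquad N^2U(Ny)\to\frac{\alpha(\alpha+1-\kappa)}{\kappa y^2}-\frac\kappa{y^4}.
\]
So any distributional limit of $N\rho(Ny)$ on $y>0$ is annihilated by the operator of order $R$ built from these two limits. For $\alpha=\kappa$ this concerns the bulk pair correlation function, for which differential equations are known when $\beta$ is even; see \cite{QQ} and the references there.
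\end{remark}

\subsection{Local exponents}
Suppose that $\sigma$ has two simple zeros, at which $w$ has exponents $a$ and $b$. In the Cauchy case this means $(a,b)=(\eta,\bar\eta)$. Put
\begin{equation}\label{theta}
\begin{gathered}
\Sigma=\{\,i-c/\kappa:\ i,c\in\mathbb Z,\ 0\le i\le q,\ 0\le c\le p\,\},\\
C=a+b+2+2\kappa(N-1),\qquad\theta_s=s(\kappa s+1-\kappa-C).
\end{gathered}
\end{equation}
The only coincidence among the listed elements of $\Sigma$ is between $(i,c)=(0,0)$ and $(q,p)$. Hence $|\Sigma|=R$.

\begin{proposition}\label{Pexp}
The operator $\D$ is Fuchsian, and is singular only at the zeros of $\sigma$ and at infinity. Its exponents at the first zero are $-1+s(\kappa s+a+1-\kappa)$, $s\in\Sigma$. At the second zero they are the same with $b$ in place of $a$. At infinity,
\begin{equation}\label{inf}
\D x^\theta=x^{\theta-R}\Big(\prod_{s\in\Sigma}(\theta+1+\theta_s)+O(1/x)\Big).
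\end{equation}
\end{proposition}

\begin{proof}
The first sentence follows from (\ref{form}). At $\kappa=p/q$ we have $h=0$ and $y_{ic}=\kappa(i-c/\kappa)$ in Proposition \ref{PFF}. Since $S=AL_{-1}$, in the representation given there
\begin{equation}\label{AX}
(-1)^RAX^\theta=X^{\theta-R}\prod_{s\in\Sigma}\big(\theta+1-s(\kappa s+\nu)\big).
\end{equation}
Let $X$ be the displacement from the first zero. Then $U=\Delta(a+1-\kappa)X^{-2}+O(X^{-1})$. By (\ref{gen}), the leading part of $\cL_{k,h}$ is that representation of $L_{-k}$, with $\nu=a+1-\kappa$. So (\ref{AX}) gives the exponents at the first zero, and the second is treated in the same way.

At infinity $U=\omega x^{-2}+O(x^{-3})$ with $\omega=\Delta(C+\kappa-1)$. The leading part of $\cL_{k,h}$ sends $x^\theta$ to $((k-1)(\omega-h-\theta)-\theta)x^{\theta-k}$. The sum $h+\theta$ does not change as the successive factors in (\ref{subst}) act, and initially $h=1$. So the leading coefficient of $\D x^\theta$ is the product in (\ref{AX}), with $\Delta(\nu)=\omega-1-\theta$. For $\theta=-1-\theta_s$ we may take $\nu=C+\kappa-1-2\kappa s$, and then the factor labelled $s$ vanishes. For generic $C$ this gives all $R$ roots of a monic polynomial of degree $R$ in $\theta$, and (\ref{inf}) follows.
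\end{proof}

\section{Moments}\label{S4}
\subsection{Recurrences in the symmetric cases}
Put $\mu_k=\int x^{2k}\sigma(x)\rho(x)\,dx$. This is a difference (Jacobi) or a sum (Cauchy) of successive even moments, as in \cite{ABGS,FR}. Note that $R=(p+1)(q+1)-1$ is odd.

\begin{corollary}\label{Crec}
In the symmetric Jacobi and Cauchy ensembles with $\kappa=p/q$,
\[
\sum_{l=-(R-1)/2}^{(R-1)/2}f_l(k)\,\mu_{k+l}=0\qquad(k=0,1,2,\dots),
\]
where in the Cauchy case we require $2k+R<2\alpha$. The $f_l$ are polynomials in $k$, $N$ and the parameter, they vanish when $k+l<0$, and
\[
f_{(R-1)/2}(k)=\pm\prod_{s\in\Sigma}(2k+R+1-\theta_s).
\]
\end{corollary}

\begin{proof}
The operator $\mathcal E=\sigma^R\D\sigma^{-1}$ annihilates $\sigma\rho$. Since $\sigma\D\sigma^{-1}\in\mathcal A_R$, we have $\mathcal E=\sum_j\tilde c_j\sigma^{R-1-j}(d/dx)^{R-j}$ with $\deg\tilde c_j\le j$. By Proposition \ref{Pexp} with $s=0$, the polynomial $\tilde c_R=\sigma^{R+1}\D(1/\sigma)$ vanishes at both zeros of $\sigma$. So $\mathcal E$ has polynomial coefficients, and it shifts degrees by amounts between $-R$ and $R-2$. These amounts are odd, because $\sigma$ and $U$ are even and $R$ is odd.

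The formal adjoint therefore acts as $\mathcal E^*x^{2k+1}=\sum_lf_l(k)x^{2k+2l}$, with $l$ in the stated range. The top coefficient is read off from (\ref{inf}). Finally, $\int\sigma\rho\,\mathcal E^*(\chi x^{2k+1})\,dx=0$ for every smooth cutoff $\chi$ supported in the interior. Let $\chi\to1$, with $\chi$ varying on the scale of the distance to $\pm1$ (Jacobi) or on the scale of $|x|$ (Cauchy). The integrand is dominated by a multiple of $(1+|x|)^{2k+R+1}\rho$, and the recurrence follows.
\end{proof}

\begin{remark}
For $\beta=2$ we have $\Sigma=\{0,\pm1\}$, and the top Jacobi coefficient is $(2k+4)((2k+3)^2-4(a+N)^2)$ up to sign. For $\beta=4$ we have $\Sigma=\{0,\pm\frac12,\pm1\}$, which gives the five linear factors of the coefficient $f_2$ in \cite[Prop.~4.1]{FR}. For the Gaussian weight, integrating $\D\rho=0$ against odd powers of $x$ gives an analogue of (\ref{HZ}) for every rational $\beta$.
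\end{remark}

\subsection{Moments as sums over partitions}\label{S4.2}
In this subsection $\kappa>0$ is arbitrary. For a partition $\lambda$, with conjugate $\lambda'$, put
\[
[u]_\lambda=\prod_{(r,c)\in\lambda}\big(u+c-1-\kappa(r-1)\big),\qquad j_\lambda=\prod_{(r,c)\in\lambda}H(\lambda_r-c,\lambda'_c-r),
\]
where $H(m,l)=(m+1+\kappa l)(m+\kappa+\kappa l)$. Let $[0]'_\lambda$ be $[0]_\lambda$ with the factor for the box $(1,1)$ left out. Define
\begin{equation}\label{mk}
\m_k(u,v,C)=k\sum_{|\lambda|=k}T_\lambda,\qquad T_\lambda=\frac{[0]'_\lambda[u]_\lambda[v]_\lambda}{[C]_\lambda\,j_\lambda}\qquad(k\ge1).
\end{equation}

In the Jacobi case set $t=(1-x)/2$, so that the weight becomes $t^a(1-t)^b$. In the Cauchy case set $t=-(1+ix)/(1-ix)$, which gives the circular Jacobi ensemble with weight $(1-t)^\alpha(1-\bar t)^{\bar\alpha}$ on $|t|=1$. In both cases the Jack polynomial $P_\lambda(t_1,\dots,t_N)$ with parameter $1/\kappa$ has average $P_\lambda(1,\dots,1)[v]_\lambda/[C]_\lambda$, where
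\begin{equation}\label{par}
(v,C)=\begin{cases}\big(a+1+\kappa(N-1),\ a+b+2+2\kappa(N-1)\big)&\text{(Jacobi)},\\ \big(-\bar\alpha,\ 1+\alpha+\kappa(N-1)\big)&\text{(Cauchy)}.\end{cases}
\end{equation}
These are Kadell's integral \cite{Ka} and its circular form; see \cite[Ch.~12]{Fo}. Expanding the power sum in Jack polynomials, as in \cite{FLD,MRW}, gives
\begin{equation}\label{mom}
\Big\langle\sum_{j=1}^Nt_j^k\Big\rangle=\m_k(u,v,C),\qquad u=\kappa N,\quad N\ge k .
\end{equation}
For the rest of the paper $C$ has the meaning in (\ref{par}). This agrees with (\ref{theta}) for the Jacobi weight, which is the only weight to which Section \ref{S3} will be applied. The two symmetric families fill out the planes
\begin{equation}\label{planes}
v=C/2\qquad\text{and}\qquad v=u-C+1-\kappa .
\end{equation}

\begin{proposition}\label{Pred}
Suppose that the Jacobi or Cauchy density satisfies a uniform equation of order $n$. Then there are polynomials $f_0\ne0,f_1,\dots,f_L$ in $k$ and $N$, of degree at most $n$ in $k$, such that
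\begin{equation}\label{rec}
\sum_{l=0}^Lf_l(k)\,\m_{k-l}=0\qquad\text{for all large }k,
\end{equation}
identically in $N$. Under the hypotheses of Theorem \ref{main}{\rm(ii)}, such a recurrence holds identically on the corresponding plane {\rm(\ref{planes})}, with $f_l\in\mathbb C[k,u,C]$.
\end{proposition}

\begin{proof}
Pass to the variable $t$ and clear denominators. The order is unchanged and the degree stays bounded. On $\mathbb R$, respectively on the circle, the operator sends the density to a distribution of order at most $n$ supported at $\{0,1\}$, respectively at $\{1\}$. Multiplying the operator by $t^{n+1}(1-t)^{n+1}$ removes this distribution. Pairing with powers of $t$ then gives a nonzero array $(f_{lj})$, $0\le l\le L$, $0\le j\le n$, such that
\[
\sum_{l,j}f_{lj}\,k^j\Big\langle\sum_it_i^{k-l}\Big\rangle=0\qquad(k>L).
\]
Here $L$ does not depend on $N$.

Consider the matrix $(k^j\m_{k-l})$, with rows indexed by $k>L$ and columns by $(l,j)$. By (\ref{mom}), each of its maximal minors is a rational function of $N$ with infinitely many zeros, and so vanishes identically. The columns are therefore dependent over $\mathbb C(N)$. Clearing denominators, and shifting $k$ if necessary, gives (\ref{rec}).

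For rational $\kappa$ the minors are rational functions over $\mathbb Q$ of $N$ and the parameters. Under the hypotheses of (ii) they must then vanish identically on the plane, and the second statement follows in the same way.
\end{proof}

The rest of the argument rests on a simple observation. Suppose that a sequence of rational functions of $C$ satisfies a recurrence of the form (\ref{rec}) with polynomial coefficients. \emph{If one term has a pole at $C=C_0$ and no earlier term does, then $f_0$ vanishes at that index when $C=C_0$.} We write $C_{r,c}=\kappa(r-1)-(c-1)$ for the zero of the factor of $[C]_\lambda$ belonging to the box $(r,c)$. We also note that the factor of $[C_{r,c}/2+e]_{(c^r)}$ belonging to the box $(r',c')$ is
\begin{equation}\label{half}
e+\tfrac12\big((2c'-c-1)-\kappa(2r'-r-1)\big).
\end{equation}

\subsection{Irrational $\beta$}\label{S4.3}
\begin{proof}[Proof of Theorem \ref{main}(iii)]
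Suppose that (\ref{rec}) holds, and use $C$ in place of $N$ as the variable. Since $\kappa$ is irrational, the $C_{r,c}$ are distinct and $[0]'_\lambda\ne0$. The rectangle $(c^r)$ is the only partition of size at most $rc$ containing the box $(r,c)$. So $\m_k$ is regular at $C_{r,c}$ for $k<rc$, and $\m_{rc}$ has a pole there unless $[u]_{(c^r)}[v]_{(c^r)}$ vanishes at that point.

In the Jacobi case $u=C/2+e_1$ and $v=C/2+e_2$, with constants $e_1,e_2$. For a given $e$, the vanishing of (\ref{half}) determines both $2c'-c-1$ and $2r'-r-1$, and hence the parities of $r$ and $c$. So the pole is present throughout at least two of the four parity classes of $(r,c)$.

In the Cauchy case the factors of $[v]_{(c^r)}$ and $[u]_{(c^r)}$ at $C_{r,c}$ are
\[
(c'-1)-\kappa(r'-1)-\bar\alpha\qquad\text{and}\qquad\kappa(r-r'+1)-(c-c'+1)-\alpha .
\]
By the assumption on $\alpha$ they never vanish.

In either case $f_0(k,C)=0$ at $(k,C)=(rc,C_{r,c})$ for all large $r,c$ in some parity class. So $f_0(rc,\kappa(r-1)-c+1)$ is the zero polynomial in $r$ and $c$. The substitution has nonzero Jacobian, and hence $f_0=0$. This is a contradiction.
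\end{proof}

\subsection{The order cannot be lowered}
We return to $\kappa=p/q$. Put $\mathsf M(z)=\sum_{k\ge1}\m_kz^k$ and $\vartheta=z\,d/dz$. The recurrence (\ref{rec}) says that the operator
\begin{equation}\label{normal}
\sum_{l\ge0}f_l(\vartheta)z^l,\qquad f_0\ne0,
\end{equation}
sends $\mathsf M$ to a polynomial. Any nonzero operator with rational coefficients takes the form (\ref{normal}) after multiplication by a rational function, and $f_0$ is then its indicial polynomial at $z=0$. By Proposition \ref{Pred}, Theorem \ref{main}(ii) is a consequence of the following result.

\begin{proposition}
Let $u,C$ be indeterminates, let $\mathbb K=\mathbb C(u,C)$, and let $v$ be given by either formula in {\rm(\ref{planes})}. Every nonzero differential operator over $\mathbb K(z)$ which sends $\mathsf M$ into $\mathbb K(z)$ has order at least $R$.
\end{proposition}

\begin{proof}
\emph{Step 1: the exponents of a minimal operator.} The operators that send $\mathsf M$ into $\mathbb K(z)$ form a left ideal. Let $D$ be a generator, of order $n$.

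Take the weight $x^a(1-x)^b$ and put $z=1/x$, so that $W=z(N+\mathsf M)$. By Theorem \ref{main}(i), the operator $\tilde\D=x^{-R-1}\sigma^{R+1}\D x^{-1}$ sends $\mathsf M$ to a polynomial in $z$. Each coefficient of this identity holds for all $a,b>-1$ and all large $N$, and so holds identically in $(u,v,C)$. Hence $\tilde\D=QD$ for some $Q$ of order $R-n$.

By (\ref{form}) and (\ref{inf}), $\tilde\D$ has the form (\ref{normal}) with $f_l\in\mathbb C[k,u,C]$ and $f_0=\pm\prod_{s\in\Sigma}(k-\theta_s)$. The differences between the $\theta_s$ are nonconstant functions of $C$. So for each $s\in\Sigma$ there is a unique formal solution $F_s=z^{\theta_s}(1+O(z))$ of $\tilde\D$, and its coefficients lie in $\mathbb C(C)[u]$.

Let $\Sigma_D=\{s:DF_s=0\}$. The nonzero series $DF_s$ are solutions of $Q$ with distinct leading exponents, so there are at most $R-n$ of them. Also $|\Sigma_D|\le n$. Thus $|\Sigma_D|=n$, and the roots of the indicial polynomial of $D$ are the $\theta_s$ with $s\in\Sigma_D$. We must show that $\Sigma_D=\Sigma$.

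\smallskip
\emph{Step 2: $i\in\Sigma_D$ for $1\le i\le q$.} Let $J$ be a large even integer. The factor of $[C]_\lambda$ for the box $(r,c)$ vanishes at $C_{i,J}$ only if $(r,c)=(i+mq,J+mp)$ with $m\ge0$. So $\m_k$ is regular there for $k<iJ$. For $k=iJ+m$ with $0\le m<J$ the pole is at most simple. It comes from the partitions
\[
\lambda=(J+\xi_1,\dots,J+\xi_i,\gamma_1,\gamma_2,\dots),\qquad|\xi|+|\gamma|=m,
\]
where $\xi$ and $\gamma$ are partitions and $\xi$ has at most $i$ parts.

The residue of $T_{(J^i)}$ is a nonzero polynomial in $u$. Indeed $[0]'_{(J^i)}\ne0$ because $i\le q$. When $v=C/2$ we also use (\ref{half}) with $e=0$: there $2c'-J-1$ is odd, while $\kappa(2r'-i-1)$ is an integer only if it is zero. Dividing the residue of $T_\lambda$ by that of $T_{(J^i)}$ gives
\begin{equation}\label{ratio}
\frac{\prod_{e\in\{0,u,v\}}[e+J]_\xi[e-\kappa i]_\gamma}{[C+J]_\xi[C-\kappa i]_\gamma\,j_\xi j_\gamma}\ \prod_{r=1}^i\prod_{c=1}^J\frac{H(J-c,\,i-r)}{H(J-c+\xi_r,\,i-r+\gamma'_c)},
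\end{equation}
with $C=C_{i,J}$. The product over $c>\gamma_1$ telescopes, so (\ref{ratio}) is a rational function of $J$.

From now on regard $J=\kappa(i-1)+1-C$ as a function of $C$. Then $iJ=\theta_i$. Let $t_m\in\mathbb C(C)[u]$ be $(iJ+m)/(iJ)$ times the sum of (\ref{ratio}) over $|\xi|+|\gamma|=m$. Take the residue at $C_{i,J}$ of the recurrence (\ref{rec}) belonging to $D$. This gives $\sum_{l\le m}f_l(\theta_i+m)t_{m-l}=0$ for infinitely many values of $C$, and hence identically. So $D$ annihilates $z^{\theta_i}\sum_mt_mz^m$. This series must be $F_i$, and $i\in\Sigma_D$.

\smallskip
\emph{Step 3: $i-c/\kappa\in\Sigma_D$ for $1\le i\le q$ and $1\le c\le p-1$.} We restrict to the line $u=-J$. Scale $D$ so that its coefficients lie in $\mathbb C[z,u,C]$ and are not all divisible by $u+J$. Its restriction $\bar D$ is then nonzero, has order at most $n$, and annihilates the restrictions of the $n$ series $F_s$, $s\in\Sigma_D$. So the roots of the indicial polynomial of $\bar D$ are again exactly the $\theta_s$ with $s\in\Sigma_D$.

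On this line $[u+J]_\xi=0$ unless $\xi=\emptyset$. For $\xi=\emptyset$, telescoping in $r$ shows that the double product in (\ref{ratio}) equals
\[
\frac{[-J]_\gamma[C-\kappa i]_\gamma}{[-J-\kappa i]_\gamma[C-2\kappa i]_\gamma}.
\]
Therefore
\begin{equation}\label{tm}
t_m=\frac{iJ+m}{iJ}\sum_{|\gamma|=m}\frac{[-\kappa i]_\gamma[-J]_\gamma[v-\kappa i]_\gamma}{[C-2\kappa i]_\gamma\,j_\gamma}.
\end{equation}

Let $r$ be a positive even integer, and consider the point $C=2\kappa i+C_{r,c}$. There $J=c-\kappa(i+r)$, which is nonzero because $p\nmid c$. Since $c\le p$, the only $\gamma$ of size at most $rc$ whose denominator in (\ref{tm}) vanishes at this point is $(c^r)$. We check that the corresponding numerator does not vanish. For the box $(r',c')$, the factors of $[-\kappa i]_\gamma$ and $[-J]_\gamma$ are
\[
(c'-1)-\kappa(i+r'-1)\qquad\text{and}\qquad\kappa(i+r-r'+1)-(c-c'+1).
\]
For either to vanish, $c'-1$ or $c-c'+1$ would have to be a positive multiple of $p$. This is impossible as $c<p$. On the second plane $v-\kappa i=-2\kappa i$, and the same argument applies. On the first plane $v-\kappa i=C_{r,c}/2$, and (\ref{half}) with $e=0$ is nonzero because $2r'-r-1\ne0$ and $|2c'-c-1|<p$. Finally $iJ+rc=(i+r)(c-\kappa i)\ne0$.

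So $t_{rc}$ is the first term with a pole at this point. The indicial polynomial of $\bar D$ therefore vanishes there at
\[
k=\theta_i+rc=(i+r)(c-\kappa i)=\theta_{i-c/\kappa}.
\]
This holds for infinitely many values of $C$, and so $i-c/\kappa\in\Sigma_D$.

\smallskip
\emph{Step 4: duality.} Transposing $\lambda$ in (\ref{mk}) gives the known duality (cf.~\cite{DP})
\[
\m_k(u,v,C)=-\kappa^{-1}\,\m_k(-u/\kappa,-v/\kappa,-C/\kappa)\big|_{\kappa\mapsto1/\kappa},
\]
where the replacement $\kappa\mapsto1/\kappa$ is made in the definition of $\m_k$ and not in its arguments. The duality respects both planes (\ref{planes}), and the exponent labelled $-\kappa s$ in the dual problem is $\theta_s$. Steps 2 and 3, applied to the dual problem, give $i-c/\kappa\in\Sigma_D$ for $0\le i\le q-1$ and $1\le c\le p$. Altogether $\Sigma_D\supset\Sigma\setminus\{0\}$.

\smallskip
\emph{Step 5: $0\in\Sigma_D$.} Suppose not. In the variable $x$, the minimal operator sending $W$ to a rational function is then a right factor of $\D$ of order $R-1$. At each of $0,1,\infty$ its exponents are those of $\D$ with one left out. By Proposition \ref{Pexp} the omitted exponents are
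\begin{equation}\label{omit}
-1+s_0(\kappa s_0+a+1-\kappa),\qquad-1+s_1(\kappa s_1+b+1-\kappa),\qquad1,
\end{equation}
for some $s_0,s_1\in\Sigma$. At any other point its exponents are distinct non-negative integers. By Fuchs' relation, its exponents at $0,1,\infty$ thus add up to an integer which is at most $\binom{R-1}2$. For $\D$ the sum is exactly $\binom R2$. So the sum of (\ref{omit}) is an integer which is at least $R-1$.

On the second plane $a=-C$ and $b=2(C-u-1+\kappa)$ are independent variables, which forces $s_0=s_1=0$. On the first plane $a=b$ and $W(1-x)=-W(x)$. The minimal operator is then invariant under $x\mapsto1-x$, up to a factor, and so $s_0=s_1$. As $a$ is not constant, again $s_0=s_1=0$. In both cases the sum of (\ref{omit}) is $-1$, a contradiction. Hence $\Sigma_D=\Sigma$ and $n=R$.
\end{proof}

\end{document}
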